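\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Blowup for the shadow Gierer--Meinhardt system]{Blowup profiles for the
shadow Gierer--Meinhardt system through the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Duong, Kavallaris and Zaag on the non-local
equation
\[
\partial_t u=\Delta u-u+\Big(\frac1{|\Omega|}\int_\Omega u^r\,dx\Big)^{-\gamma}u^p
\]
with Neumann conditions in a smooth bounded domain $\Omega\subset\R^N$. If
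$\frac r{p-1}<\frac N2$, some solution blows up only at a prescribed interior point,
with explicit intermediate and final profiles. Their additional assumption
$\gamma r\ne p-1$ is not needed. We write $u^{1-p}=(p-1)z/|\ln z|$ and show, by the
maximum principle, that near the singularity the Hessian of $z$ stays close to a
multiple of the identity. Both profiles then follow from Taylor's formula and one
integration in time.
\end{abstract}

\maketitle

\section{Introduction}

Turing \cite{Tur52} observed that diffusion can destabilize a uniform mixture of
reacting substances, and Gierer and Meinhardt \cite{GM72} built their
activator--inhibitor model of pattern formation on this mechanism. When the inhibitor
diffuses and responds infinitely fast, their system reduces to one non-local equation
for the activator (see \cite{KS17}):
\begin{equation}\label{eq-u}
\left\{
\begin{array}{rcll}
\partial_t u&=&\Delta u-u+\theta(t)u^p&\text{in }\Omega\times(0,T),\\
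\partial_\nu u&=&0&\text{on }\partial\Omega\times(0,T),\\
u(0)&=&u_0,
\end{array}\right.
\end{equation}
where $p>1$, $r>0$ and
\[
\theta(t)=\Big(\frac1{|\Omega|}\int_\Omega u^r(x,t)\,dx\Big)^{-\gamma}.
\]
Kavallaris and Suzuki \cite{KS17} showed that solutions may blow up even when the
spatially homogeneous ones do not. Duong, Kavallaris and Zaag \cite{DKZ21} then
constructed a single point blowup solution and found its profile, assuming
$\frac r{p-1}<\frac N2$ and $\gamma r\neq p-1$. For the borderline case
$\frac r{p-1}=\frac N2$, where a different rate appears, see \cite{DGKZ21}.

The profile in \cite{DKZ21} is that of the nonlinear heat equation
\begin{equation}\label{eq-nlh}
\partial_tu=\Delta u+u^p,
\end{equation}
for which several approaches are known, following the asymptotic analysis of Herrero
and Vel\'azquez \cite{HV93} and others. Bricmont and Kupiainen \cite{BK94} and Merle
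and Zaag \cite{MZ97b} linearize in similarity variables, expand in Hermite polynomials
and remove the unstable modes by a topological argument. The proof in \cite{DKZ21} uses
the three-region version of this method \cite{MZ97a,DZ19}. Hou, Nguyen and Wang
\cite{HNW24} and Chen, Hou, Nguyen and Wang \cite{CHNW24}, working in $\R^N$, replace
the spectral analysis by modulation and by singularly weighted energy estimates of high
order. For radially decreasing solutions, Souplet \cite{Sou19} gave a simplified
derivation of the profile, whose upper bound refines the maximum principle method of
Friedman and McLeod \cite{FM85}.

The purpose of this paper is to prove the theorem of \cite{DKZ21} by more elementary
means. The proof rests on one pointwise estimate for second derivatives,
Proposition~\ref{prop-pinch}, which gives sharp upper and lower bounds together and
holds in a fixed ball. There are no similarity variables, spectral decompositions,
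modulation equations or energy estimates, and no separate argument is needed for
single point blowup or for the final profile. We quote only the comparison principle,
Brouwer's fixed point theorem, and the textbook facts on local existence and linear
regularity stated in Section~\ref{sec-parabolic}.

Several ingredients have precedents. Angenent and Knopf \cite{AK04} bounded a
logarithmically weighted second derivative by the maximum principle, for rotationally
symmetric Ricci flow neckpinches. Testing a matrix inequality on an extremal
eigenvector is Hamilton's argument \cite{Ham82}, and adding a gradient term to a
barrier is Bernstein's device. In \cite{CHNW24}, the Hessian at the maximum point is
governed by a Riccati-type equation, of which \eqref{eq-formal} below may be seen as a
pointwise counterpart. The use of a topological argument to prescribe blowup points
goes back to Merle \cite{Mer92}. As in \cite{MZ97a,DKZ21}, the region away from the
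singularity is controlled because the lifespan is short. We are not aware of an earlier
version of the two-sided estimate in Proposition~\ref{prop-pinch}, even for
\eqref{eq-nlh}.

\section{Main results}

\begin{theorem}\label{thm}
Let $\Omega\subset\R^N$ be a smooth bounded domain, and let $p>1$, $r>0$ and
$\gamma\in\R$, with
\begin{equation}\label{subcritical}
\frac r{p-1}<\frac N2 .
\end{equation}
For every $x_0\in\Omega$ there is a positive $u_0\in C^\infty(\overline\Omega)$ such
that the solution of \eqref{eq-u} blows up at a time $T<1$, at $x_0$ and at no other
point of $\overline\Omega$. The limit $\theta^*=\lim_{t\to T}\theta(t)$ exists in
$(0,\infty)$, and the following hold.
\begin{itemize}
\item[$(i)$] \emph{Intermediate profile.} There is a constant $C$ such that, for all
$t\in(0,T)$,
\begin{multline*}
\Big\|(T-t)^{\frac1{p-1}}u(\cdot,t)-(\theta^*)^{-\frac1{p-1}}
\varphi_0\Big(\frac{\cdot-x_0}{\sqrt{(T-t)|\ln(T-t)|}}\Big)\Big\|_{L^\infty(\Omega)}\\
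\le\frac C{1+\sqrt{|\ln(T-t)|}},
\end{multline*}
where $\varphi_0(y)=\big(p-1+\frac{(p-1)^2}{4p}|y|^2\big)^{-\frac1{p-1}}$.
\item[$(ii)$] \emph{Final profile.} As $t\to T$, $u(\cdot,t)$ converges uniformly on
compact subsets of $\Omega\setminus\{x_0\}$ to some
$u^*\in C^2(\Omega\setminus\{x_0\})$, and
\[
u^*(x)\sim(\theta^*)^{-\frac1{p-1}}
\Big[\frac{(p-1)^2}{8p}\frac{|x-x_0|^2}{|\ln|x-x_0||}\Big]^{-\frac1{p-1}}
\quad\text{as }x\to x_0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}[The case $\gamma r=p-1$]
For $\gamma r\ne p-1$, this is Theorem 2.1 of \cite{DKZ21}. The remaining case is listed
there as an open problem, because $\theta$ cannot then be recovered from the normalized
unknown $\theta^{1/(p-1)}u$. We do not use that normalization.
\end{remark}

\begin{remark}[One formula for both profiles]
Both profiles are read off from \eqref{eq-profile}, which holds in a fixed ball for all
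$t\in[0,T)$. For radially decreasing solutions of \eqref{eq-nlh}, space-time formulas
of this kind appear in \cite{Sou19}.
\end{remark}

From now on we translate $\Omega$ so that $x_0=0$, and we put
\[
\alpha=\frac1{p-1},\qquad \kappa=(p-1)^{-\alpha},\qquad
b=\frac{p-1}{4p}<\frac14,\qquad \beta=\frac r{p-1}.
\]
Using \eqref{subcritical}, we fix $\delta\in(0,\frac12)$ with
$\beta+\delta<\frac N2$.

\section{Formal approach}

This section only motivates the proof. The expected behavior of
$v=u^{1-p}/(p-1)$ is
\[
v\approx\theta^*\Big(T-t+\frac{b|x|^2}{|\ln v|}\Big).
\]
Thus $z\approx v|\ln v|$ should be nearly a paraboloid, with Hessian $2b\theta^*I$, up
to and including the time $T$. Let $L=|\ln z|$ and $g=|\nabla z|^2/z$. We shall find a
scalar parabolic operator $\cP$ for which $H=\nabla^2z$ solves a logistic equation,
\begin{equation}\label{eq-formal}
z\,\cP H=\theta H-\frac1{2b}H^2+O\Big(g+\frac1L\Big).
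\end{equation}
Its equilibrium $2b\theta I$ attracts at the rate $\theta$. On the other hand,
\[
z\,\cP(L^{-1/2})\approx-\frac\theta2L^{-1/2},\qquad
z\,\cP(gL^{-3/4})\approx\theta gL^{1/4}.
\]
The first function decays at only half that rate, and the second absorbs the error
$O(g)$. Their sum should therefore be a barrier for the distance from $H$ to the
equilibrium. No unstable mode appears, since moving the blowup time or the blowup point
does not change the Hessian of the paraboloid.

\section{Formulation of the full problem}

We use two small parameters: a radius $R$, chosen first, and a height $\eps$, chosen in
terms of $R$. All statements below hold for $R$ and then $\eps$ small enough. The
constants $C$, and those in $O(\cdot)$, depend only on $p,r,N$. The positive constants
$c_R,C_R$ may also depend on $\Omega,\gamma,R$. None of them depends on $\eps$, or on
the point $\xi$ and the time $t_1$ introduced below. We write $B_\rho=\{|x|<\rho\}$,
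and $|M|$ is the operator norm of a matrix $M$.

\subsection{Change of unknown}
The function $f(z)=\kappa(z/|\ln z|)^{-\alpha}$ is a decreasing diffeomorphism from
$(0,1)$ onto $(0,\infty)$. For a positive solution $u$ of \eqref{eq-u}, define
\[
z=f^{-1}(u),\qquad L=-\ln z,\qquad v=\frac zL,\qquad g=\frac{|\nabla z|^2}z ,
\]
so that $u=\kappa v^{-\alpha}$. Since $f'/f=-\alpha(L+1)/(zL)$ and
$f^{p-1}=\alpha L/z$, equation \eqref{eq-u} becomes
\begin{equation}\label{eq-z}
\partial_tz=\Delta z-A(z)|\nabla z|^2-Q(z,t),
\end{equation}
where
\begin{align*}
A&=-\frac{f''}{f'}=\frac1z\Big(\frac1{4b}+\frac\alpha L-\frac1{L(L+1)}\Big),\\
Q&=\frac{f-\theta f^p}{f'}=\theta(t)\frac{L^2}{L+1}-\frac{(p-1)zL}{L+1}.
\end{align*}
We used $1+\alpha=1/(4b)$. As $z\partial_z=-\partial_L$, we have, for $L\ge1$ and
$\theta\le2$,
\begin{equation}\label{coeff}
\begin{gathered}
zA=\frac1{4b}+O(L^{-1}),\qquad Q=\theta L+O(1),\qquad zQ_z=-\theta+O(L^{-1}),\\
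z^2|A'|+z^3|A''|+z^2|Q_{zz}|\le C .
\end{gathered}
\end{equation}

\subsection{Constructing initial data}
Assume $\overline B_{2R}\subset\Omega$, and fix $\chi\in C_c^\infty(B_{2R})$ with
$0\le\chi\le1$ and $\chi=1$ on $\overline B_R$. For $\xi\in\overline B_{R/4}$, set
\begin{equation}\label{data}
z_0(x)=\eps+b|x-\xi|^2,\qquad
u_{0,\xi}=\big[\chi f(z_0)^r+\lambda(1-\chi)\big]^{1/r},
\end{equation}
where
\[
\lambda=\frac{|\Omega|-\int_\Omega\chi f(z_0)^r\,dx}{\int_\Omega(1-\chi)\,dx}.
\]
We have $\int_\Omega\chi f(z_0)^r\,dx\le\int_{B_{3R}}f(b|y|^2)^r\,dy$, which tends to
$0$ with $R$ because $\beta<N/2$. Hence, for small $R$, we have
$\frac12\le\lambda\le2$, and also $f(z_0)\ge1$ on $B_{2R}$. The function $u_{0,\xi}$ is
smooth, is constant near $\partial\Omega$, and depends continuously on $\xi$ in
$C(\overline\Omega)$. Since $z_0\ge bR^2/16$ outside $B_{R/2}$,
\begin{equation}\label{data-bounds}
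u_{0,\xi}\ge2^{-1/r},\qquad
\|u_{0,\xi}\|_{C^3(\overline\Omega\setminus B_{R/2})}\le C_R .
\end{equation}
Let $u$ be the solution with data $u_{0,\xi}$, and $T=T(\xi)$ its maximal existence
time (see Section~\ref{sec-parabolic}). By construction, $\theta(0)=1$ and
$z(\cdot,0)=z_0$ on $\overline B_R$.

\subsection{Trapped solutions}

\begin{definition}\label{def-trap}
Let $0<t_1<T$. We call $u$ \emph{trapped on $[0,t_1]$} if
\begin{equation}\label{trap}
|\theta-1|\le\tfrac12,\qquad |\nabla^2z-2bI|\le b,\qquad z\le2z_0
\qquad\text{on }\overline B_R\times[0,t_1].
\end{equation}
\end{definition}

If $\eps\le R^2/10$, the last condition gives $z\le R^2$. Hence \emph{$L$ is as large
as we wish on $\overline B_R$ when $R$ is small}. We use this repeatedly.

\begin{lemma}[First properties of trapped solutions]\label{lem-basic}
Let $u$ be trapped on $[0,t_1]$. Let $\mu(t)$ be the minimum of $z(\cdot,t)$ on
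$\overline B_R$, attained at $m(t)$. Then $|m(t)|\le R/2$, and on
$\overline B_R\times[0,t_1]$ we have
\begin{gather}
\frac b2|x-m(t)|^2\le z(x,t)-\mu(t)\le\frac{3b}2|x-m(t)|^2,\qquad g\le5,
\label{convex}\\
\partial_tv=-\theta+O(L^{-1})\in\big[-2,-\tfrac13\big],\label{ode}\\
t_1-t\le z(x,t)\le z_0(x).\label{time}
\end{gather}
In particular, $z$ decreases in time on $\overline B_R$, and $t_1\le\eps$.
\end{lemma}

\begin{proof}
By minimality, $\nabla z(m,t)\cdot(x-m)\ge0$ for $x\in\overline B_R$. Since
$\nabla^2z\ge bI$, the lower bound in \eqref{convex} follows. At $x=\xi$ it gives
$\frac b2|\xi-m|^2\le2\eps$, so $|m|\le R/2$ and $\nabla z(m,t)=0$. Now
$|\nabla^2z|\le3b$ gives the upper bound, and also $|\nabla z|\le3b|x-m|$. Hence
$g\le18b\le5$.

By \eqref{eq-z} and \eqref{coeff}, $\partial_tz=-\theta L+O(1)$. Multiplying by
$dv/dz=(L+1)/L^2$, we get \eqref{ode}. So $v$ and $z$ decrease in time. As
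$v(x,t_1)>0$, we also get $t_1-t\le3v(x,t)\le z(x,t)$. This proves \eqref{time}, which
at $(x,t)=(\xi,0)$ reads $t_1\le\eps$.
\end{proof}

The next statement controls the non-local term and the solution outside the ball.

\begin{proposition}[Dynamics of $\theta$ and the regular region]\label{prop-theta}
Let $u$ be trapped on $[0,t_1]$. Then, for times in $[0,t_1]$:
\begin{itemize}
\item[$(i)$] $c_R\le u\le C_R$ on $\overline\Omega\setminus B_{R/2}$;
\item[$(ii)$] $|\theta(t)-\theta(t')|\le|t-t'|^{\delta/2}$;
\item[$(iii)$] $L\le C_R$ and $|\nabla^2z-2bI|\le C_R\,\eps^\delta$ on $\partial B_R$.
\end{itemize}
\end{proposition}

The proof is in Section~\ref{sec-theta}. By $(ii)$ and \eqref{time},
\begin{equation}\label{freeze}
|\theta(t)-\theta(t_1)|\le z(x,t)^{\delta/2}\le\frac C{L(x,t)}
\qquad\text{on }\overline B_R\times[0,t_1].
\end{equation}
This allows us to treat $\theta$ as a constant in the main estimate, which is proved in
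Section~\ref{sec-pinch}.

\begin{proposition}[Pinching of the Hessian]\label{prop-pinch}
Let $u$ be trapped on $[0,t_1]$. Then
\[
|\nabla^2z-2b\,\theta(t_1)I|\le2L^{-1/2}\qquad\text{on }\overline B_R\times[0,t_1].
\]
\end{proposition}

\section{Proof of Theorem \ref{thm}}

We first show that every choice of $\xi$ produces the desired profile around some
point. We then move that point to the origin.

\begin{proposition}[Blowup for every $\xi$]\label{prop-blowup}
Let $\xi\in\overline B_{R/4}$. Then $u$ is trapped on $[0,t_1]$ for every $t_1<T$, we
have $T\le\eps$, and $\theta(t)\to\theta^*\in[\frac12,\frac32]$ as $t\to T$. Moreover,
there is a point $a=a(\xi)\in\overline B_{R/2}$ such that, on
$\overline B_R\times[0,T)$,
\begin{equation}\label{point}
z(x,t)\ge\frac b2|x-a|^2,\qquad \lim_{t\to T}z(a,t)=0,
\end{equation}
and
\begin{equation}\label{eq-profile}
u=\kappa(\theta^*\Lambda)^{-\alpha}\big(1+O(|\ln\Lambda|^{-1/2})\big),\qquad
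\Lambda=T-t+\frac{b|x-a|^2}{|\ln|x-a|^2|}.
\end{equation}
The last fraction is understood to be $0$ at $x=a$.
\end{proposition}

\begin{proof}
\emph{Step 1: The solution stays trapped.} The inequalities \eqref{trap} are strict at
$t=0$, so they hold for a short time. If $u$ is trapped on $[0,t_1]$, then
\eqref{time} and Propositions~\ref{prop-theta} and~\ref{prop-pinch} give
\[
|\theta-1|\le\eps^{\delta/2}<\tfrac12,\qquad
|\nabla^2z-2bI|\le2L^{-1/2}+2b\eps^{\delta/2}<b,\qquad z\le z_0<2z_0
\]
on $\overline B_R\times[0,t_1]$. By continuity, $u$ is trapped on $[0,t_1]$ for every
$t_1<T$. Lemma~\ref{lem-basic} gives $T\le\eps$, and
Proposition~\ref{prop-theta}$(ii)$ gives the limit $\theta^*$. Since $T$ is finite, $u$
is unbounded. It is bounded outside $B_{R/2}$, so the decreasing function $\mu(t)$
tends to $0$.

\emph{Step 2: The limit at time $T$.} On $\overline B_R$, the functions $z$ and $v$
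decrease to limits $z^*$ and $v^*$. Choose $t_n\to T$ such that $m(t_n)$ converges, and
call the limit $a$. By \eqref{convex},
\begin{equation}\label{zstar}
\frac b2|x-a|^2\le z^*(x)\le\frac{3b}2|x-a|^2 .
\end{equation}
This proves \eqref{point}, which in turn determines $a$ uniquely.

By convexity, $z(\cdot,t)\le z(x,t)$ on the segment from $m(t)$ to $x$, so
$L\ge L(x,t)$ there. Taylor's formula and Proposition~\ref{prop-pinch} with $t_1=t$
give
\[
\big|z(x,t)-\mu(t)-b\theta(t)|x-m(t)|^2\big|\le L(x,t)^{-1/2}|x-m(t)|^2 .
\]
Let $x\ne a$ and $L^*=-\ln z^*(x)$. Passing to the limit along $t_n$, we find
$z^*=b\theta^*|x-a|^2(1+O((L^*)^{-1/2}))$. Also $L^*=|\ln|x-a|^2|+O(1)$ by
\eqref{zstar}, and $L^*\ge L(x,t)$ for every $t$. Since $v^*=z^*/L^*$, it follows that
\begin{equation}\label{vstar}
v^*(x)=\theta^*\frac{b|x-a|^2}{|\ln|x-a|^2|}\big(1+O(L(x,t)^{-1/2})\big)
\qquad\text{for all }t\in[0,T).
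\end{equation}
At $x=a$, both sides vanish.

\emph{Step 3: Integration in time.} Letting $t_1\to T$ in \eqref{freeze}, we can write
\eqref{ode} as $\partial_tv=-\theta^*+O(L^{-1})$. As $L$ increases in time,
\[
v(x,t)=v^*(x)+(T-t)\big(\theta^*+O(L(x,t)^{-1})\big).
\]
With \eqref{vstar}, this gives $v=\theta^*\Lambda(1+O(L^{-1/2}))$. In particular,
$|\ln\Lambda|=L+\ln L+O(1)$ lies between $L$ and $2L$. Since $u=\kappa v^{-\alpha}$, we
obtain \eqref{eq-profile}.
\end{proof}

\begin{center}\textbf{Conclusion of the proof of Theorem \ref{thm}}\end{center}

\emph{Choice of $\xi$.} We claim that $\xi\mapsto a(\xi)$ is continuous. Write $z^\xi$
for the function $z$ issued from $u_{0,\xi}$. Given $\xi$ and $\eta>0$, use
\eqref{point} to pick $t<T(\xi)$ with $z^\xi(a(\xi),t)<\eta$. For $\xi'$ near $\xi$,
continuous dependence gives $T(\xi')>t$ and $z^{\xi'}(a(\xi),t)<\eta$. Then
$\frac b2|a(\xi)-a(\xi')|^2<\eta$ by \eqref{point}, which proves the claim.

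At $(x,t)=(\xi,0)$, \eqref{point} gives $|\xi-a(\xi)|\le\sqrt{2\eps/b}\le R/4$. So
$\xi\mapsto\xi-a(\xi)$ maps $\overline B_{R/4}$ continuously into itself. By Brouwer's
theorem it has a fixed point, at which $a(\xi)=0$. We fix this $\xi$. By \eqref{point}
and Proposition~\ref{prop-theta}$(i)$, $u(0,t)\to\infty$, while $u$ is bounded on
$[0,T)$ outside any neighborhood of $0$. Thus $0$ is the only blowup point, and
$T\le\eps<1$.

\emph{Proof of item $(i)$.} Put $\tau=T-t\le\eps$, $s=|\ln\tau|$ and
$\Lambda_0=\tau+b|x|^2/s$. Then
$\varphi_0(x/\sqrt{\tau s})=\kappa(\tau/\Lambda_0)^\alpha$, so it suffices to show that
\begin{equation}\label{goal}
\big|\tau^\alpha u-\kappa(\theta^*)^{-\alpha}(\tau/\Lambda_0)^\alpha\big|
\le C_R\,s^{-1/2}\qquad\text{in }\Omega .
\end{equation}
For small $\eps$ we have $2\tau s^p\le\sqrt\tau\le R^2$.

Suppose first that $|x|^2\le\tau s^p$. Then $\Lambda=\Lambda_0(1+O(s^{-1}\ln s))$.
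Indeed, if $|x|^2\le\tau$, both $\Lambda$ and $\Lambda_0$ equal $\tau(1+O(s^{-1}))$,
and otherwise $|\ln|x|^2|=s+O(\ln s)$. Moreover $\Lambda\le\sqrt\tau$, so
$|\ln\Lambda|\ge s/2$. As $\tau\le\Lambda_0$, \eqref{goal} follows from
\eqref{eq-profile}.

Suppose now that $|x|^2\ge\tau s^p$. Then each term in \eqref{goal} is small. First,
$\Lambda_0\ge b\tau s^{p-1}$, so $(\tau/\Lambda_0)^\alpha\le C/s$. If $x\in B_R$, then
$|\ln|x|^2|\le s$, so $\Lambda\ge\Lambda_0$, and \eqref{eq-profile} gives
$\tau^\alpha u\le C/s$. If $x\notin B_R$, then
$\tau^\alpha u\le C_R\tau^\alpha\le C_R/s$. This proves \eqref{goal}.

\emph{Proof of item $(ii)$.} Let $K$ be a closed ball in $\Omega\setminus\{0\}$. The
solution is bounded on a neighborhood of $K$ up to time $T$, and $\theta$ is H\"older
continuous with exponent $\delta/2$. We apply \eqref{holder} and then \eqref{schauder},
with $\sigma=\delta/2$, on nested neighborhoods of $K$. This bounds $u$ in
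$C^{2+\delta,1+\delta/2}(K\times[0,t_1])$, uniformly in $t_1<T$. Hence $u(\cdot,t)$
converges in $C^2(K)$, and the limit $u^*$ belongs to $C^2(\Omega\setminus\{0\})$. Its
behavior at $0$ follows by letting $t\to T$ in \eqref{eq-profile}, since
$(p-1)b/2=(p-1)^2/(8p)$. \qed

\section{A priori estimate of the Hessian}\label{sec-pinch}

We prove Proposition~\ref{prop-pinch}. Let $u$ be trapped on $[0,t_1]$, and put
\[
\theta_1=\theta(t_1),\qquad
\cP=\partial_t-\Delta+2A(z)\nabla z\cdot\nabla,\qquad
W=L^{-1/2}+gL^{-3/4}.
\]
Since $g\le5$ and $L$ is large, $W\le2L^{-1/2}$ on $\overline B_R$. For a fixed unit
vector $e$, we write $z_e$ and $z_{ee}$ for the derivatives of $z$ in the direction
$e$.

\begin{lemma}\label{lem-identities}
In $B_R\times(0,t_1]$, we have
\begin{align}
z\,\cP z_{ee}&=\theta_1z_{ee}-\frac1{2b}|\nabla z_e|^2+O(g+L^{-1}),\label{P-hess}\\
z\,\cP W&=-\frac{\theta_1}2L^{-1/2}+\theta_1gL^{1/4}+O(L^{-3/4}).\label{P-W}
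\end{align}
\end{lemma}

\begin{proof}
We use throughout that $|\nabla^2z|\le1$ and $|\nabla z|^2=gz\le5z$. By \eqref{freeze},
the estimates \eqref{coeff} remain true with $\theta_1$ in place of $\theta$.
Differentiating \eqref{eq-z} once and twice in the direction $e$, we get
\begin{align}
\cP z_e={}&-(A'|\nabla z|^2+Q_z)z_e,\label{P-grad}\\
\cP z_{ee}={}&-Q_zz_{ee}-2A|\nabla z_e|^2\label{P-second}\\
&-A'\big(|\nabla z|^2z_{ee}+4z_e\nabla z\cdot\nabla z_e\big)
-(A''|\nabla z|^2+Q_{zz})z_e^2 .\nonumber
\end{align}
By \eqref{coeff}, the second line of \eqref{P-second} is $O(g/z)$, and \eqref{P-hess}
follows.

Next, \eqref{eq-z} and \eqref{P-grad} give
\begin{align*}
\cP z&=A|\nabla z|^2-Q=-\theta_1L+O(1),\\
\cP|\nabla z|^2&=-2(A'|\nabla z|^2+Q_z)|\nabla z|^2
-2\sum_{i,j}(\partial_i\partial_jz)^2=O(1).
\end{align*}
We apply the chain rule $\cP\phi(z)=\phi'\cP z-\phi''|\nabla z|^2$ to two functions.
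For $\phi=L^{-1/2}$, we have $z\phi'=\frac12L^{-3/2}$ and $z^2\phi''=O(L^{-3/2})$, so
\begin{equation}\label{P-W1}
z\,\cP(L^{-1/2})=-\frac{\theta_1}2L^{-1/2}+O(L^{-3/2}).
\end{equation}
For $\psi=z^{-1}L^{-3/4}$, we have $z^2\psi'=-L^{-3/4}(1-\frac3{4L})$ and
$z^3\psi''=O(L^{-3/4})$, so $z^2\,\cP\psi=\theta_1L^{1/4}+O(L^{-3/4})$. Since
$gL^{-3/4}=|\nabla z|^2\psi$, the product rule gives
\begin{align*}
z\,\cP(gL^{-3/4})
&=g\,z^2\cP\psi+z\psi\,\cP|\nabla z|^2-4z\psi'\,\nabla z\cdot(\nabla^2z)\nabla z\\
&=\theta_1gL^{1/4}+O(L^{-3/4}).
\end{align*}
Adding \eqref{P-W1}, we obtain \eqref{P-W}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pinch}]
It suffices to prove that, for all unit vectors $e$,
\begin{equation}\label{claim}
|z_{ee}-2b\theta_1|<W\qquad\text{on }\overline B_R\times[0,t_1].
\end{equation}
At $t=0$, the left side equals $2b|\theta(0)-\theta_1|$, which is at most $C/L<W$ by
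\eqref{freeze}. On $\partial B_R$, Proposition~\ref{prop-theta} shows that the left
side is at most $C_R\eps^{\delta/2}$ and that $W\ge c_R$. So \eqref{claim} holds there
too, for small $\eps$.

Suppose that \eqref{claim} fails. By compactness, there is a first time
$t\in(0,t_1]$ at which, for some $x\in B_R$, some unit vector $e$ and some choice of
sign, the function
\[
h=\pm(z_{ee}-2b\theta_1)-W
\]
vanishes at $(x,t)$. Since $h\le0$ on $\overline B_R\times[0,t]$, at this point we have
$\partial_th\ge0$, $\nabla h=0$ and $\Delta h\le0$. Hence $\cP h\ge0$ at $(x,t)$.

The vector $e$ is an extremum of the quadratic form $\nabla^2z(x,t)$ on the unit
sphere, because $W$ does not depend on $e$. It is therefore an eigenvector, and
$|\nabla z_e|^2=z_{ee}^2$ at $(x,t)$. Inserting $z_{ee}=2b\theta_1\pm W$, we find
\[
\pm\Big(\theta_1z_{ee}-\frac1{2b}|\nabla z_e|^2\Big)
=-\theta_1W\mp\frac{W^2}{2b}\le-\theta_1L^{-1/2}+CL^{-1}.
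\]
Lemma~\ref{lem-identities} now gives, at $(x,t)$,
\[
0\le z\,\cP h\le-\Big(\frac{\theta_1}2-CL^{-1/4}\Big)L^{-1/2}
-\big(\theta_1L^{1/4}-C\big)g .
\]
Here $\theta_1\ge\frac12$, $L\ge2|\ln R|$, and $C$ does not depend on $R$. For small
$R$ the right side is negative, a contradiction.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{prop-theta}}\label{sec-theta}
We use Lemma~\ref{lem-basic}, in particular $t_1\le\eps$, and the facts in
Section~\ref{sec-parabolic}.

\emph{Item $(i)$.} By \eqref{data-bounds} and \eqref{lower}, $u\ge c_R$ in all of
$\overline\Omega$. On $\partial B_{R/2}$, \eqref{ode} gives
$v(x,t)\ge v(x,0)-2\eps\ge c_R$. So there is $M\le C_R$ such that $u\le M$ on
$\partial B_{R/2}\times[0,t_1]$ and on $(\overline\Omega\setminus B_{R/2})\times\{0\}$.
Since $\partial_tu\le\Delta u+2u^p$ and $\partial_\nu u=0$ on $\partial\Omega$, the
comparison principle gives $u\le y(t)$ on $\overline\Omega\setminus B_{R/2}$, where
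$y'=2y^p$ and $y(0)=M$. For small $\eps$, $y\le2M$ on $[0,\eps]$.

\emph{Item $(ii)$.} By $(i)$, \eqref{data-bounds} and \eqref{holder},
\begin{equation}\label{outer}
\|u\|_{C^{2\delta,\delta}((\overline\Omega\setminus B_{3R/4})\times[0,t_1])}\le C_R .
\end{equation}
Let $t<t'$. Outside $B_R$, this gives $|u^r(x,t')-u^r(x,t)|\le C_R(t'-t)^\delta$.
Inside $B_R$, we use $u^r=\kappa^rv^{-\beta}$. Put $Y=v(x,t')$. By \eqref{ode},
$Y\le v(x,t)\le Y+2(t'-t)$, and so
\[
|u^r(x,t')-u^r(x,t)|\le CY^{-\beta}\min\Big\{1,\frac{t'-t}Y\Big\}
\le C(t'-t)^\delta\,Y^{-\beta-\delta}.
\]
By \eqref{convex}, $Y^{-1}\le C|\ln\rho|/\rho^2$, where $\rho=|x-m(t')|$. Since
$\beta+\delta<N/2$, we get $\int_{B_R}Y^{-\beta-\delta}\,dx\le C$.

Hence the mean $J(t)=|\Omega|^{-1}\int_\Omega u^r\,dx$ satisfies
$|J(t')-J(t)|\le C_R(t'-t)^\delta$. It stays in $[\frac12,2]$, because $J(0)=1$ and
$t_1\le\eps$. As $\theta=J^{-\gamma}$, we conclude that, for small $\eps$,
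\begin{equation}\label{theta-holder}
|\theta(t')-\theta(t)|\le C_R(t'-t)^\delta\le(t'-t)^{\delta/2}.
\end{equation}

\emph{Item $(iii)$.} By \eqref{outer} and the first inequality in
\eqref{theta-holder}, the function $-u+\theta u^p$ is bounded by $C_R$ in the norm
appearing in \eqref{outer}. By \eqref{schauder}, on $\partial B_R$ the functions $u$,
$\nabla u$ and $\nabla^2u$ are bounded by $C_R$, and differ from their initial values
by at most $C_R\eps^\delta$. By $(i)$, $u$ takes its values there in a compact
subinterval of $(0,\infty)$ independent of $\eps$. Therefore $L\le C_R$ on
$\partial B_R$, and the same bounds hold for $z=f^{-1}(u)$. Since $\nabla^2z_0=2bI$,
this proves $(iii)$. \qed

\subsection{Parabolic estimates with Neumann condition}\label{sec-parabolic}
We record the standard facts used above. See \cite[Chapter 7]{Lun95} for the local
theory, and \cite[Chapter IV]{LSU68} and \cite[Chapters IV and VII]{Lie96} for the
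linear estimates.

\emph{Local theory.} The map $u\mapsto-u+(|\Omega|^{-1}\int_\Omega u^r)^{-\gamma}u^p$
is Lipschitz on each subset $\{M^{-1}\le u\le M\}$ of $C(\overline\Omega)$. So, for
positive $u_0\in C(\overline\Omega)$, problem \eqref{eq-u} has a unique maximal
positive solution, on an interval $[0,T)$. For each $t<T$, the solutions with nearby
data exist beyond $t$, and their values at time $t$ depend continuously on the data in
$C(\overline\Omega)$. By comparison,
\begin{equation}\label{lower}
u(x,t)\ge e^{-t}\min u_0 ,
\end{equation}
so $u$ is unbounded if $T<\infty$. If $u_0$ is smooth and constant near
$\partial\Omega$, then $u\in C^{2,1}(\overline\Omega\times[0,T))$, and all its space
derivatives are $C^1$ in $\Omega\times(0,T)$.

\emph{Linear regularity.} Let $0<\sigma<\frac12$ and $0<t_1\le1$. Let $G$ be relatively
open in $\overline\Omega$, and let $K\subset G$ be compact. Suppose that
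$w\in C^{2,1}(\overline\Omega\times[0,t_1])$ solves $\partial_tw=\Delta w+F$, with
$\partial_\nu w=0$ on $\partial\Omega$, and that $w(\cdot,0)$ is smooth and constant
near $\partial\Omega$. Put
$M=\sup_{G\times[0,t_1]}(|w|+|F|)+\|w(\cdot,0)\|_{C^3(G)}$. Then
\begin{align}
\|w\|_{C^{2\sigma,\sigma}(K\times[0,t_1])}&\le C'M,\label{holder}\\
\|w\|_{C^{2+2\sigma,1+\sigma}(K\times[0,t_1])}
&\le C'\big(M+\|F\|_{C^{2\sigma,\sigma}(G\times[0,t_1])}\big),\label{schauder}
\end{align}
where $C'$ depends only on $\Omega,G,K,\sigma$. The first bound is the local
$W^{2,1}_q$ estimate, for large $q$, combined with the Sobolev embedding. The second is
the local Schauder estimate.

\end{document}
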